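\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\def\norm#1{\|#1\|}
\def\ip#1#2{\langle #1,#2\rangle}
\def\cA{{\cal A}}\def\cB{{\cal B}}\def\cD{{\cal D}}\def\cE{{\cal E}}
\def\cG{{\cal G}}\def\cH{{\cal H}}\def\cI{{\cal I}}\def\cL{{\cal L}}
\def\cN{{\cal N}}\def\cQ{{\cal Q}}\def\cT{{\cal T}}\def\Sn{{\cal S}^n}
\def\Tr{\operatorname{Tr}}\def\argmin{\operatorname{argmin}}
\def\op{{\rm op}}
\def\proof{\noindent{\bf Proof.} }
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\title{\bf The Schur Complement Based Semi-Proximal ADMM Solves Random Convex Quadratic Semidefinite Programs at a Dimension-Free Linear Rate}
\author{Claude}
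\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Schur complement based semi-proximal ADMM (SCB-SPADMM) of Li, Sun and Toh was designed to solve convex quadratic semidefinite programs (QSDP) to low or medium accuracy. We prove that on random dense instances it reaches any accuracy $\varepsilon$ in $O(\log(1/\varepsilon))$ iterations, with a constant that does not depend on the order $n$ of the matrix variable. The model has $\Theta(n^2)$ equality constraints in uniformly random position and an arbitrary bounded convex quadratic term. No solution is planted, and no error bound, strict complementarity or nondegeneracy is assumed. The failure probability is $e^{-\Omega(n^2)}$. In particular, Gaussian instances are solved in time linear in the input size per digit of accuracy, without solving any linear system. The key result is an error bound whose modulus and radius are both independent of $n$. It comes from the curvature of the semidefinite cone: on random linear programs from the same model, the classical ADMM can need a number of iterations per digit proportional to the dimension.
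\end{abstract}

\section{Introduction}

We study the number of iterations that the alternating direction method of multipliers (ADMM) needs for the convex quadratic semidefinite program
\begin{equation}\label{P}
\min\Big\{\tfrac12\ip{X}{\cQ X}+\ip{C}{X}\ \Big|\ \cA X=b,\ X\in\Sn_+\Big\}.
\end{equation}
Here $\Sn$ is the space of symmetric $n\times n$ matrices, of dimension $d=n(n+1)/2$, and $\Sn_+$ is the positive semidefinite cone. The operator $\cQ$ is self-adjoint and positive semidefinite, and $\cA:\Sn\to\Re^m$ is linear. We use the normalized inner product $\ip{X}{Y}={\rm tr}(XY)/n$, so that $\norm{I}=1$. With $\cB=\cQ^{1/2}$, the dual of \eqref{P} is the three-block problem
\begin{equation}\label{D}
\min\Big\{\delta_{\Sn_+}(S)+\tfrac12\norm{\Xi}^2-\ip{b}{y}\ \Big|\ S+\cB\Xi+\cA^*y=C\Big\},
\end{equation}
where $\delta_{\Sn_+}$ is the indicator function of the cone.

Li, Sun and Toh \cite{LST} introduced SCB-SPADMM as a multi-block method for such problems that is both convergent and efficient. They proved convergence and supported efficiency by experiments. On several of their test families the iteration count changes little with the size. For example, it lies between 226 and 555 for weighted nearest correlation problems of orders 587 to 1869. They nevertheless regarded the method mainly as a source of starting points for a Newton-type method. This leaves a basic question. Is ADMM inherently a low accuracy method for large semidefinite programs, or can it reach high accuracy on typical instances in a number of iterations that does not grow with the size?

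Existing theory does not decide this. The semi-proximal ADMM converges linearly under an error bound \cite{HSZ}. For linear SDP, local linear convergence holds under strict complementarity \cite{KJY}; see \cite{Jiang} for the primal-dual hybrid gradient method. Strict complementarity and nondegeneracy are generic \cite{AHO}, and primal-dual nondegeneracy is equivalent to strong regularity \cite{CS}. These results do not bound the rate, or the size of the region where it applies, in terms of $n$. Both matter, since first-order methods can have long slow phases \cite{KY,XF}.

On the probabilistic side, Xiong \cite{Xiong} obtained a polynomial iteration bound for a restarted primal-dual method on random linear programs. Amelunxen and B\"urgisser \cite{AB} computed the distribution of the rank of the solution of a Gaussian SDP. Dimension-free linear rates are known for projected gradient methods in random inverse problems \cite{ORS}, where the solution is fixed before the measurements are drawn.

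We work with the following semidefinite version of one of Todd's models for random linear programs \cite{Todd}. Constants $\alpha\in(0,1/2]$ and $\rho\ge1$ are fixed throughout.

\begin{assumption}\label{ass}
(a) $\alpha d\le m\le(1-\alpha)d$. The null space $L$ of $\cA$ is uniformly distributed among the subspaces of codimension $m$, and the singular values of $\cA$ lie in $[\rho^{-1},\rho]$.

(b) $b=\cA X_0$ and $C=S_0+\cA^*y_0$, where $\cQ,X_0,S_0,y_0$ are arbitrary fixed data with
\[
0\preceq\cQ\preceq\rho\cI,\qquad \rho^{-1}I\preceq X_0,S_0\preceq\rho I,\qquad\norm{y_0}\le\rho .
\]
\end{assumption}

The matrices $X_0$ and $S_0$ only guarantee strict feasibility. The optimal solution, its rank and its eigenvectors all depend on $\cA$. Linear SDP is the case $\cQ=0$.

Our main result, Theorem \ref{main}, states that with probability $1-e^{-\Omega(n^2)}$, SCB-SPADMM reaches distance $\varepsilon$ from the solution in $O(\log(1/\varepsilon))$ iterations. This holds for every fixed penalty parameter and every fixed step-length in $(0,2)$, with a constant independent of $n$. Gaussian instances are therefore solved in $O(n^4\log(1/\varepsilon))$ operations, and $n^4$ is the size of their input. For comparison, the worst-case algorithm of \cite{HJSTZ} for linear SDP with $m=\Theta(n^2)$ takes about $n^{2\omega}\approx n^{4.74}$ operations, where $\omega$ is the matrix multiplication exponent. To our knowledge, no dimension-free linear rate was known for ADMM on random semidefinite programs without a planted solution.

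The proof has two parts. First, we show for an arbitrary convex objective that $L$ may be treated as freshly drawn given the solution, at the cost of a polynomial factor in probability. This is a Kac--Rice argument. Such arguments have been used to establish local convexity at random critical points in statistical physics \cite{CFM}, and the expansion of the Jacobian below is akin to the integral geometry of \cite{AB}. Second, we show that the curvature of $\Sn_+$ makes the usual rank inequalities for nondegenerate solutions \cite{AHO} hold with a margin of order $n^2$. The random matrices that govern stability are then rectangular with a fixed aspect ratio, and hence well conditioned. For linear programs they are square.

Section 2 treats convex minimization over a random subspace. Section 3 proves the error bound for QSDP. Section 4 derives the iteration bound, the running time and the comparison with linear programming. Section 5 discusses the scope of the results.

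\medskip\noindent{\bf Notation.} For an $n\times n$ matrix $Y$ with singular values $s_i$, put $\norm{Y}_p=(n^{-1}\sum_i s_i^p)^{1/p}$. Then $\norm{Y}_1\le\norm{Y}_2=\norm{Y}\le\norm{Y}_\op\le\sqrt n\norm{Y}$, and H\"older's inequality holds for these norms. We write $\Tr$ for the ordinary trace of an operator, $P_V$ for the orthogonal projector onto a subspace $V$, and $|\cdot|$ for volume. The letters $c$ and $K$ denote positive constants that may change from line to line. They depend only on $\alpha$ and $\rho$ unless we say otherwise, and the same applies to $O(\cdot)$. We assume that $d$ is large compared with all constants. This loses nothing, since the probability bounds in the theorems are trivial for bounded $d$ when $K$ is large.

\section{Convex minimization over a random subspace}

In this section $E$ is any Euclidean space of dimension $d$, with unit ball $B$, and $h:E\to(-\infty,+\infty]$ is any closed proper convex function. The subspace $L$ is uniform of codimension $m\in[\alpha d,(1-\alpha)d]$. Write $P=P_L$ and $P^\perp=\cI-P$. For $z\in E$ define
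\begin{equation}\label{Fdef}
u=u(z)={\rm Prox}_h(z),\qquad v=v(z)=z-u,\qquad F(z)=P^\perp u+Pv .
\end{equation}
The map $z\mapsto(u,v)$ parametrizes the graph of $\partial h$. The equation $F(z)=0$ says that $u\in L$ and $v\in L^\perp$, which is the optimality system for minimizing $h$ over $L$. If $\Delta$ denotes the difference between the values at two points, then
\begin{equation}\label{firm}
\ip{\Delta F}{\Delta z}-\norm{\Delta F}^2=\ip{P^\perp\Delta u}{\Delta v}+\ip{\Delta u}{P\Delta v}=\ip{\Delta u}{\Delta v}\ge0 .
\end{equation}
Thus $F$ is firmly nonexpansive. The iteration $z\mapsto z-F(z)$ is the Douglas--Rachford form of the classical ADMM.

We first record a form of Gordon's escape theorem. For a bounded set $N\subset E$ let $w(N)=d^{-1/2}\,\mathbb E\sup_{x\in N}\ip{g}{x}$, where $g$ is a standard Gaussian vector in $E$. This width is additive under Minkowski sums. A linear map multiplies it by at most the norm of the map \cite{Ver}.

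\begin{lemma}\label{escape}
Let $\delta\in(0,1)$ with $\delta\sqrt d\ge16$. Let $H$ and $T$ be fixed subspaces, and let $V$ be a uniformly distributed $k$-dimensional subspace of $H$, where $\dim T\le k-\delta d$. Let $N\ne\{0\}$ be a fixed compact convex set containing $0$. With probability at least $1-2e^{-\delta^2d/512}$,
\[
\norm{P_Hx}\le\frac{24}{\delta}\big(\norm{P_Vx}+w(N)\big)\qquad\forall\,x\in T+N .
\]
\end{lemma}

\proof Put $t=4w(N)/\delta$ and $T'=P_HT$. Let $U$ be the set of unit vectors in $T'+t^{-1}P_HN$. Decomposing along $T'$ and its orthogonal complement gives
\[
w(U)\le\sqrt{\dim T/d}+\delta/4\le\sqrt{k/d}-\delta/4 .
\]
Realize $V$ as the row space of a standard Gaussian map $G:H\to\Re^k$. Gordon's inequality \cite{Gor} and Gaussian concentration state that
\[
\inf_{x\in U}\norm{Gx}\ge\sqrt k-1-\sqrt d\,w(U)-s
\]
with probability at least $1-e^{-s^2/2}$. For $s=\delta\sqrt d/16$ the right side is at least $\delta\sqrt d/8$. Also $\norm{G}\le3\sqrt d$ with probability at least $1-e^{-d/2}$. On these events $\norm{P_Vx}\ge\delta/24$ on $U$. Finally, if $x\in T+N$ and $\norm{P_Hx}\ge t$, then $P_Hx/\norm{P_Hx}\in U$. \qed

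The lemma cannot be applied directly to sets defined by the optimal solution, because those sets depend on $L$. The next proposition removes this dependence.

The map $u$ is Lipschitz and is the gradient of a convex function. Its derivative $J=J(z)$ therefore exists almost everywhere, is symmetric, and satisfies $0\preceq J\preceq\cI$. For $\gamma>0$ put
\[
J_\gamma=\gamma J(\gamma J+\cI-J)^{-1}.
\]
Fix $R\ge1$, let $\Lambda=R^2/\sqrt\alpha$, and define
\[
\cD=\{z\mid J(z)\text{ exists},\ R^{-1}\le\norm{u}\le R,\ R^{-1}\le\norm{v}\le R\}.
\]
Let $\zeta$ be uniform in the ball of radius $1/d$ and independent of $L$. We call $z$ a \emph{root} if $F(z)=\zeta$. This perturbation is only a device in the proof. Since $F$ is Lipschitz, almost surely no root lies in a given null set. For fixed $z$, let $\cE_z$ be the event $\norm{F(z)}\le1/d$.

\begin{prop}\label{plant}
The following statements hold with $K$ depending only on $\alpha$ and $R$.
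\begin{enumerate}
\item[(i)] For measurable $\cN\subset\cD$, the probability that $\cN$ contains a root is at most $Kd^3R^d|\cN|/|B|$.
\item[(ii)] For $\delta>0$, the probability that some root $z\in\cD$ satisfies $|\Tr J_\gamma(z)-m|>\delta d$ for all $\gamma\in[\Lambda^{-1},\Lambda]$ is at most $Kd^5e^{-2\delta^2d}$.
\item[(iii)] Let $\mathfrak B$ be a measurable set of pairs $(L,z)$ with $z\in\cD$. Suppose that $\Pr((L,z)\in\mathfrak B\mid\cE_z)\le\pi_0$ whenever $\Pr(\cE_z)>0$. Then the probability that $(L,z)\in\mathfrak B$ for some root $z$ is at most $Kd^5\sqrt{\pi_0}$.
\end{enumerate}
\end{prop}

\proof We separate the proof into four parts.

{\bf Part one: counting roots.} Let $\mathfrak B$ be any measurable set of pairs with $z\in\cD$, and put $\pi(z)=\Pr((L,z)\in\mathfrak B\mid\cE_z)$. On $\cE_z$ we have $|\ip{u}{v}|\le2R/d$. Let $\cD'$ be the set of points of $\cD$ satisfying this inequality. Apply the area formula for Lipschitz maps \cite{EG} for each fixed $L$, and then Fubini's theorem and the Cauchy--Schwarz inequality. This gives
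\begin{equation}\label{area}
\Pr\big(\exists\text{ root }z:(L,z)\in\mathfrak B\big)\le\int_{\cD'}\frac{\Pr(\cE_z)}{|d^{-1}B|}\sqrt{\pi(z)}\;\mathbb E\big[(\det F'(z))^2\mid\cE_z\big]^{1/2}dz .
\end{equation}
Fix $z\in\cD'$, and put
\[
a=\norm{u},\qquad s=\norm{v},\qquad\Theta=\frac{d^{d/2}}{m^{m/2}(d-m)^{(d-m)/2}} .
\]

{\bf Part two: the probability of $\cE_z$.} Let $\omega_k=2\pi^{k/2}/\Gamma(k/2)$ be the area of the unit sphere in $\Re^k$. If $D-k\ge2$, the projection of a uniform unit vector in $\Re^D$ onto a $k$-dimensional subspace has density at most $\omega_{D-k}/\omega_D$.

Write $u=ae_1$ and $v=s_0e_1+s_1e_2$, with $e_1,e_2$ orthonormal and $s_1\ge0$. Since $z\in\cD'$, we have $s_1\ge s(1-K/d^2)$. By rotational invariance, we may fix $L$ and let $(e_1,e_2)$ be a uniform orthonormal pair. Put $L_1=L\cap e_1^\perp$, which has dimension $d-m-1$. The event $\cE_z$ implies
\[
\norm{aP^\perp e_1}^2+\norm{s_1P_{L_1}e_2}^2\le d^{-2}.
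\]
Apply the density bound to $e_1$, and then to $e_2$ given $e_1$. The unit ball of $\Re^{d-1}$ has volume $\omega_{d-1}/(d-1)$, so
\[
\Pr(\cE_z)\le\frac{\omega_{d-m}}{\omega_d\,a^m}\cdot\frac{\omega_m}{\omega_{d-1}\,s_1^{d-m-1}}\cdot\frac{\omega_{d-1}}{d-1}\,d^{-(d-1)} .
\]
Stirling's formula gives $\omega_{d-m}\omega_m/\omega_d\le K\sqrt d\,\Theta$. Hence
\begin{equation}\label{small}
\frac{\Pr(\cE_z)}{|d^{-1}B|}\le\frac{K\sqrt d\;\Theta}{|B|\,a^ms^{d-m}} .
\end{equation}

{\bf Part three: the determinant.} Let $f_1,\dots,f_d$ be an orthonormal eigenbasis of $J$, with eigenvalues $j_i$. Then $F'(z)f_i=j_iP^\perp f_i+(1-j_i)Pf_i$. Expand the determinant multilinearly. Only terms with exactly $m$ columns in $L^\perp$ survive. Complementary minors of an orthogonal matrix have equal absolute values, so
\begin{equation}\label{expand}
|\det F'(z)|\le\sum_{|I|=m}p_I\ip{\xi}{f_I}^2,\qquad p_I=\prod_{i\in I}j_i\prod_{i\notin I}(1-j_i).
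\end{equation}
Here $\xi$ is a unit $m$-vector representing $L^\perp$, and $f_I=\bigwedge_{i\in I}f_i$. Put $p(z)=\sum_{|I|=m}p_I\le1$.

Condition on $Pu$ and $Pv$, which determine whether $\cE_z$ occurs. Then $L^\perp$ is the orthogonal sum of ${\rm span}\{P^\perp u,P^\perp v\}$ and a uniform subspace of dimension $k=m-2$. The latter lies in the orthogonal complement $H'$ of $Pu,Pv,P^\perp u,P^\perp v$, which has dimension $D=d-4$. Write $\xi=\xi_2\wedge\xi'$ accordingly. Contracting $f_I$ with $\xi_2$ and projecting onto $H'$ gives a decomposable $k$-vector $f'$ with $\norm{f'}\le1$ and $|\ip{\xi}{f_I}|=|\ip{\xi'}{f'}|$.

Consequently $\ip{\xi}{f_I}^2$ is distributed as $\norm{f'}^2$ times a product of independent ${\rm Beta}(i/2,(D-k)/2)$ variables, $i=1,\dots,k$. This is Wilks' distribution \cite{Mui}. The product has mean $\binom Dk^{-1}$. Its second moment is at most the squared mean times $\prod_{i\le k}(i+2)/i\le d^2$. Also
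\[
\binom{d-4}{m-2}\ge c\binom dm\ge\frac{c\,\Theta^2}{d+1}.
\]
Minkowski's inequality applied to \eqref{expand} now yields
\[
\mathbb E\big[(\det F'(z))^2\mid\cE_z\big]^{1/2}\le Kd^2p(z)/\Theta^2 .
\]
Together with \eqref{area} and \eqref{small}, this proves
\begin{equation}\label{master}
\Pr\big(\exists\text{ root }z:(L,z)\in\mathfrak B\big)\le Kd^3\int_{\cD'}\frac{\sqrt{\pi(z)}\;p(z)}{|B|\,\Theta\,\norm{u}^m\norm{v}^{d-m}}\,dz .
\end{equation}
Statement (i) follows, since $p\le1\le\Theta$.

{\bf Part four: the total mass.} Partition $\cD'$ into at most $Kd^2$ cells. On each cell require $a\le\norm{u}\le(1+1/d)a$ and $s\le\norm{v}\le(1+1/d)s$, for some fixed $a,s\in[R^{-1},R]$. For a given cell choose
\[
\gamma=\frac sa\sqrt{\frac{m}{d-m}}\in[\Lambda^{-1},\Lambda].
\]
The Lipschitz map $z\mapsto\gamma u+v$ is injective, because $\ip{\Delta u}{\Delta v}\ge0$. On the cell we have $\norm{\gamma u+v}^2\le(1+K/d)s^2d/(d-m)$. Another application of the area formula gives
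\begin{equation}\label{mass}
\int_{\rm cell}\det(\gamma J+\cI-J)\,dz\le K|B|\,s^d\Big(\frac{d}{d-m}\Big)^{d/2}=K|B|\,\gamma^m\Theta\,a^ms^{d-m}.
\end{equation}
Let $M_z$ be a sum of $d$ independent Bernoulli variables whose means are the eigenvalues of $J_\gamma(z)$. By the definition of $p$,
\[
\gamma^mp(z)=\det(\gamma J+\cI-J)\Pr(M_z=m).
\]
By \eqref{mass}, the cell therefore contributes at most $K\sup_z\sqrt{\pi(z)}\Pr(M_z=m)$ to the integral in \eqref{master}. This proves (iii). For (ii), Hoeffding's inequality gives $\Pr(M_z=m)\le e^{-2\delta^2d}$ whenever $|\Tr J_\gamma(z)-m|>\delta d$. \qed

\section{A dimension-free error bound for QSDP}

We now take $E=\Sn$ and impose Assumption \ref{ass}. On the feasible set, $\ip{C}{X}$ and $\ip{S_0}{X}$ differ by a constant. Problem \eqref{P} is therefore the minimization over $u\in L$ of
\[
h(u)=\tfrac12\ip{X}{\cQ X}+\ip{S_0}{X}+\delta_{\Sn_+}(X),\qquad X=X_0+u .
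\]
To each $z$ we associate
\begin{equation}\label{XS}
X=X_0+u,\qquad S=\cQ X+S_0-v,\qquad Z=X-S .
\end{equation}
The relation $v\in\partial h(u)$ says exactly that $X,S\succeq0$ and $XS=0$. Thus $X=\Pi(Z)$, where $\Pi$ is the projection onto $\Sn_+$, and
\begin{equation}\label{zZ}
z=Z+\cQ\Pi(Z)+S_0-X_0 .
\end{equation}
The map $Z\mapsto z$ is a bijection with Lipschitz constant at most $1+\rho$.

The equation $F(z)=\zeta$ has a solution whenever $\norm{\zeta}\le1/d$, including $\zeta=0$. Indeed, it is the optimality system for minimizing $h(u)-\ip{P\zeta}{u}$ over $P^\perp\zeta+L$. Both $P\zeta$ and $P^\perp\zeta$ have operator norm at most $\sqrt n/d$. Hence $S_0-P\zeta\succ0$, which gives coercivity, and $X_0+P^\perp\zeta\succ0$, which gives Slater's condition.

Let $B_1=\{Y\in\Sn\mid\norm{Y}_1\le1\}$. A standard Gaussian vector in $\Sn$ has the law of $\sqrt n(G+G^T)/2$, where $G$ has independent $N(0,1)$ entries. Since $\mathbb E\norm{G}_\op\le2\sqrt n$,
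\begin{equation}\label{wB1}
w(B_1)\le2n/\sqrt d\le3 .
\end{equation}

\begin{prop}\label{bounds}
There is a constant $R$ such that, with probability at least $1-Ke^{-cd}$, every $z$ with $\norm{F(z)}\le1/d$ satisfies
\begin{equation}\label{R}
R^{-1}\le\norm{u},\norm{v}\le R,\qquad\ip{X}{v}\ge R^{-1},\qquad\ip{\cQ u-S}{u}\ge R^{-1}.
\end{equation}
\end{prop}

\proof Put $S_1=\cQ X_0+S_0$. Apply Lemma \ref{escape} with $H=E$, $T={\rm span}\{X_0,S_1\}$ and $N=B_1$, once for $V=L^\perp$ and once for $V=L$. By homogeneity, with the stated probability both choices satisfy
\[
\norm{Y_0+Y}\le K\big(\norm{P_V(Y_0+Y)}+\norm{Y}_1\big)\qquad\forall\,Y_0\in T,\ Y\in\Sn .
\]
Use this for $u=X-X_0$ and for $v-\cQ u=S_1-S$. If $\norm{F(z)}\le1/d$, we get
\begin{equation}\label{kashin}
\norm{u}\le K(d^{-1}+\norm{X}_1),\qquad\norm{v}\le K(d^{-1}+\norm{\cQ u}+\norm{S}_1).
\end{equation}
Since $\ip{X}{S}=0$,
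\[
\ip{u}{v}=\ip{X-X_0}{\cQ X}+\ip{S_0}{X}+\ip{X_0}{S}-\ip{X_0}{S_0}\ge\rho^{-1}(\norm{X}_1+\norm{S}_1)-K .
\]
The left side is at most $(\norm{u}+\norm{v})/d$. Combining this with \eqref{kashin} gives $\norm{u}+\norm{v}\le K$, and hence $\norm{X}+\norm{S}\le K$.

For the lower bounds, note that $\rho^{-1}\le\norm{X_0}_1\le\norm{u}+\norm{X}_1$. By \eqref{kashin}, $\norm{X}_1\ge c$. Therefore
\[
\ip{X}{v}=\ip{X}{\cQ X}+\ip{S_0}{X}\ge c,
\]
and so $\norm{v}\ge c$. The second inequality in \eqref{kashin} then gives $\norm{\cQ u}+\norm{S}_1\ge c$. It follows that
\[
\ip{\cQ u-S}{u}=\ip{u}{\cQ u}+\ip{X_0}{S}\ge\rho^{-1}\big(\norm{\cQ u}^2+\norm{S}_1\big)\ge c,
\]
which also gives $\norm{u}\ge c$. \qed

From now on, $R$ is this constant and $\Lambda=R^2/\sqrt\alpha$. We do not try to separate the spectrum of $Z$ from zero. It will be enough that few eigenvalues are small.

\begin{prop}\label{few}
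For each $\eta\in(0,1)$ there is $\theta(\eta)\in(0,1]$, independent of $n$, with the following property for all large $n$. With probability at least $1-Ke^{-d}$, every root satisfying \eqref{R} has at most $\eta n$ eigenvalues of $Z$ in $[-\theta(\eta),\theta(\eta)]$.
\end{prop}

\proof Condition \eqref{R} implies $\norm{Z}\le K$. Under Lebesgue measure on $\Sn$, the eigenvalues have density $c_n\prod_{i<j}|\lambda_i-\lambda_j|$ for a constant $c_n$ \cite{Mui}. Integrating over the box $\lambda_i\in[(2i-1)/(2n),i/n]$ gives
\[
|B|\ge c_n(2n)^{-n}\prod_{i<j}\frac{j-i}{2n}\ge c_nK^{-d}.
\]
Suppose that $\norm{Z}\le K$ and that more than $\eta n$ eigenvalues lie in $[-\theta,\theta]$, where $\theta\le1$. At least $\eta^2n^2/4$ pairs consist of two such eigenvalues. By the arithmetic-geometric mean inequality,
\[
\prod_{i<j}|\lambda_i-\lambda_j|\le\theta^{\eta^2n^2/4}\prod_{i<j}(2+|\lambda_i|+|\lambda_j|)\le\theta^{\eta^2n^2/4}K^d .
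\]
The eigenvalue vectors range over a set of volume at most $(K\sqrt n)^n\le K^d$. These matrices therefore have volume at most $K^d\theta^{\eta^2n^2/4}|B|$. By \eqref{zZ}, the corresponding set of $z$ obeys the same bound with a larger $K$. Apply Proposition \ref{plant}(i), with $\theta$ small enough. \qed

Call $z$ \emph{regular} if it satisfies \eqref{R}, the matrix $Z$ is nonsingular, and at most $\alpha n/100$ eigenvalues of $Z$ lie in $[-\theta_1,\theta_1]$, where $\theta_1=\theta(\alpha/100)$. For such a point let $\Pi_+$ and $\Pi_-$ be the spectral projectors of $Z$ for its positive and negative eigenvalues. Define
\[
E_\pm=\{\Pi_\pm Y\Pi_\pm\mid Y\in\Sn\},
\]
and let $\cQ_+$ be the compression of $\cQ$ to $E_+$. The next proposition is where the curvature of the cone enters.

\begin{prop}\label{slack}
There are constants $\delta,\mu>0$ with the following property. Suppose that $z$ is regular and
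\begin{equation}\label{trace}
|\Tr J_\gamma(z)-m|\le\delta d\quad\text{for some }\gamma\in[\Lambda^{-1},\Lambda].
\end{equation}
Let $T\subset E_+$ be spanned by the eigenvectors of $\cQ_+$ with eigenvalues at most $\mu$. Then
\begin{equation}\label{dims}
\dim T\le m-2\delta d,\qquad\dim E_-\le d-m-2\delta d .
\end{equation}
\end{prop}

\proof Let $\lambda_i$ be the eigenvalues of $Z$, with $n_+$ positive and $n_-$ negative. Since $Z$ is nonsingular, $\Pi$ is smooth near $Z$. In an eigenbasis of $Z$, its derivative $\Omega$ multiplies the $(i,j)$ entry by
\[
\frac{\max(\lambda_i,0)+\max(\lambda_j,0)}{|\lambda_i|+|\lambda_j|}.
\]
The range of $\Omega$ is $E'=E_-^\perp$. On $E'$ put $\cG=\Omega^{-1}-\cI$ and $\cH=\cG+P_{E'}\cQ|_{E'}$. The operator $\cG$ vanishes on $E_+$. Its other eigenvalues are the ratios $|\lambda_j|/\lambda_i$ with $\lambda_i>0>\lambda_j$. Differentiating \eqref{zZ} shows that $J=(\cI+\cH)^{-1}$ on $E'$ and $J=0$ on $E_-$. Thus
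\begin{equation}\label{Jg}
J_\gamma=\gamma(\gamma\cI+\cH)^{-1}\ \text{ on }E',\qquad J_\gamma=0\ \text{ on }E_- .
\end{equation}

We claim that if $|\Tr J_\gamma-m|\le\alpha d/2$, then $\cH$ has at least $cd$ eigenvalues in $[c,K]$. First,
\[
\alpha d/2\le\Tr J_\gamma\le\dim E'\le nn_+,
\]
so $n_+\ge\alpha n/4$. We distinguish two cases.

Suppose that $n_-\ge\alpha n/20$. Since $z$ is regular and $\norm{Z}\le K$, all but $\alpha n/50$ eigenvalues of $Z$ have absolute values in a fixed interval $[c,K]$. Hence $\cG$ has at least $cd$ eigenvalues in $[c,K]$, for suitable constants. The claim follows from $\cG\preceq\cH\preceq\cG+\rho\cI$.

Suppose that $n_-<\alpha n/20$. Then $\dim E_+\ge d-nn_-\ge(1-\alpha/10)d$. By the min-max principle, $\cH$ has at least this many eigenvalues not exceeding $\rho$. Each eigenvalue of $\cH$ below $\alpha\gamma/4$ contributes at least $1-\alpha/4$ to $\Tr J_\gamma\le(1-\alpha/2)d$. There are consequently at most $(1-\alpha/4)d$ of them. At least $3\alpha d/20$ eigenvalues lie in $[\alpha\gamma/4,\rho]$, and the claim follows again.

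By \eqref{Jg}, there is a constant $c_1\in(0,\alpha]$ such that $J_\gamma$ has at least $c_1d$ eigenvalues in $[c_1,1-c_1]$. Set $\delta=c_1^2/4$ and $\mu=\delta/\Lambda$, and assume \eqref{trace}. These eigenvalues contribute at least $4\delta d$ to each of $\Tr J_\gamma$ and $\Tr(\cI-J_\gamma)$. Therefore
\[
\dim E_-+4\delta d\le\Tr(\cI-J_\gamma)\le d-m+\delta d .
\]
The quadratic form of $\cH$ is at most $\mu$ on unit vectors in $T$. So $J_\gamma$ has at least $\dim T$ eigenvalues that are at least $1-\delta>1-c_1$. This gives
\[
(1-\delta)\dim T+4\delta d\le m+\delta d .
\]
Both inequalities in \eqref{dims} follow. \qed

We can now prove that $F$ is stably invertible on a ball of fixed radius.

\begin{prop}\label{local}
There are constants $\eta,\beta\in(0,1)$ with the following property. Let $\bar z$ be a fixed regular point satisfying \eqref{trace} and $\Pr(\cE_{\bar z})>0$. Suppose that at most $\eta n$ eigenvalues of $\bar Z$ lie in $[-\theta(\eta),\theta(\eta)]$. Conditionally on $\cE_{\bar z}$, with probability at least $1-4e^{-\delta^2d/512}$,
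\begin{equation}\label{inj}
\norm{F(z')-F(z)}\ge\beta\norm{z'-z}\qquad\text{whenever }\norm{z-\bar z},\norm{z'-\bar z}\le\sqrt\beta .
\end{equation}
\end{prop}

\proof Bars denote quantities associated with $\bar z$, and $\Pi_\pm,E_\pm,T$ also refer to $\bar z$. Put
\[
\theta=\theta(\eta),\qquad t=\sqrt\eta+\sqrt\beta/\theta .
\]
We choose $\eta$ and $\beta$ at the end. All other constants in this proof are independent of $\eta$, $\theta$ and $\beta$. Suppose that $z,z'$ violate \eqref{inj}, and let $\ell=\norm{\Delta z}>0$. Then $\norm{\Delta u},\norm{\Delta v}\le\ell$ and $\norm{\Delta S}\le K\ell$. Moreover,
\begin{equation}\label{viol}
\norm{P^\perp\Delta u}\le\beta\ell,\qquad\norm{P\Delta v}\le\beta\ell .
\end{equation}

{\bf Part one: the shape of the difference.} By \eqref{firm}, \eqref{XS} and \eqref{viol},
\[
\ip{\Delta X}{\cQ\Delta X}+\ip{X'}{S}+\ip{X}{S'}=\ip{\Delta u}{\Delta v}\le2\beta\ell^2 .
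\]
All three terms on the left are nonnegative. Since $XS=0$, we have $(\Delta X)S=X'S$. H\"older's inequality with exponents $4,2,4$ gives
\[
\norm{X'S}_1\le\norm{X'^{1/2}}_4\,\norm{X'^{1/2}S^{1/2}}_2\,\norm{S^{1/2}}_4=\big(\norm{X'}\,\ip{X'}{S}\,\norm{S}\big)^{1/2}\le K\sqrt\beta\,\ell .
\]
Also $\norm{\Delta X(S-\bar S)}_1\le\norm{\Delta X}\norm{S-\bar S}\le K\sqrt\beta\,\ell$. The same argument applies to $X\Delta S=XS'$. We obtain
\begin{equation}\label{soft}
\norm{\cQ\Delta X}+\norm{(\Delta X)\bar S}_1+\norm{\bar X\Delta S}_1\le K\sqrt\beta\,\ell .
\end{equation}

Write $\Pi_-=\Pi_0+\bar SM$. Here $\Pi_0$ is the spectral projector of $\bar Z$ for $[-\theta,0)$, and $M$ inverts $\bar S$ on its eigenspaces with eigenvalue above $\theta$ and vanishes elsewhere. Then $\norm{\Pi_0}\le\sqrt\eta$ and $\norm{M}_\op\le1/\theta$. By \eqref{soft}, $\norm{(\Delta X)\Pi_-}_1\le Kt\ell$. Likewise, $\norm{(\Delta S)\Pi_+}_1\le Kt\ell$. Therefore
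\begin{equation}\label{nuc}
\norm{\Delta X-\Pi_+(\Delta X)\Pi_+}_1+\norm{\Delta S-\Pi_-(\Delta S)\Pi_-}_1\le Kt\ell .
\end{equation}
Since $\Delta v=\cQ\Delta X-\Delta S$, it follows that
\begin{equation}\label{dv}
\Delta v/\ell\in E_-+KtB_1 .
\end{equation}

Next write $\Delta X=D+Y$, with $D=\Pi_+(\Delta X)\Pi_+$. Let $\cal M$ be the inverse of $\cQ_+$ on $E_+\cap T^\perp$, extended by zero to the orthogonal complement of that subspace in $E$. Then $\norm{\cal M}\le1/\mu$ and $D-P_TD={\cal M}\cQ D$. Hence
\[
\Delta u=P_TD+(\cI-{\cal M}\cQ)Y+{\cal M}\cQ\Delta X .
\]
By \eqref{soft}, \eqref{nuc} and \eqref{wB1},
\begin{equation}\label{du}
\Delta u/\ell\in T+KtN_1,\qquad N_1=(\cI-{\cal M}\cQ)B_1+{\cal M}B_1,\qquad w(N_1)\le K .
\end{equation}
The sets on the right of \eqref{dv} and \eqref{du} do not depend on $L$, $z$ or $z'$.

{\bf Part two: the random directions.} Let $H=\{\bar u,\bar v\}^\perp$. Conditionally on $\cE_{\bar z}$, the law of $L$ is invariant under all orthogonal maps fixing $\bar u$ and $\bar v$. Thus $L^\perp\cap H$ and $L\cap H$ are each uniform in $H$, of dimensions $m-2$ and $d-m-2$, respectively.

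By \eqref{dims}, Lemma \ref{escape} applies to the first subspace with the set in \eqref{du}, and to the second with the set in \eqref{dv}. Both conclusions hold with conditional probability at least $1-4e^{-\delta^2d/512}$. On that event, every violating pair satisfies, by \eqref{viol},
\[
\norm{P_H\Delta u}+\norm{P_H\Delta v}\le Kt\ell .
\]

{\bf Part three: the two remaining directions.} On $\cE_{\bar z}$, the vectors $\bar u$ and $\bar v$ have norms in $[R^{-1},R]$ and inner product $O(1/d)$. Hence
\[
\Delta u=a_1\bar u+a_2\bar v+O(t\ell),\qquad\Delta v=a_3\bar u+a_4\bar v+O(t\ell),\qquad|a_i|\le K\ell .
\]
Apply $P^\perp$ to the first equation and $P$ to the second. Use \eqref{viol} and $\norm{P^\perp\bar u},\norm{P\bar v}\le1/d\le t$. This gives $|a_2|+|a_3|\le Kt\ell$.

By \eqref{soft}, both
\[
\ip{\cQ\bar u-\bar S}{\Delta u}=\ip{\bar u}{\cQ\Delta X}-\ip{\bar S}{\Delta X}
\quad\text{and}\quad
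\ip{\bar X}{\Delta v}=\ip{\bar X}{\cQ\Delta X}-\ip{\bar X}{\Delta S}
\]
are $O(t\ell)$. The last two inequalities in \eqref{R} then give $|a_1|+|a_4|\le Kt\ell$. We conclude that
\[
\ell\le\norm{\Delta u}+\norm{\Delta v}\le K_*t\ell
\]
for a constant $K_*$ independent of $\eta,\theta,\beta$. Choose $\eta$ with $K_*\sqrt\eta<1/2$, and then $\beta$ with $K_*\sqrt\beta/\theta(\eta)<1/2$. No violating pair can then exist. \qed

These propositions combine to give the error bound.

\begin{theorem}\label{EB}
Under Assumption \ref{ass}, with probability at least $1-Ke^{-cd}$, the map $F$ has a unique zero $z^*$. It satisfies \eqref{R}, and
\begin{equation}\label{eb}
\norm{F(z)}\ge c\min\{\norm{z-z^*},1\}\qquad\forall\,z\in\Sn .
\end{equation}
The constants depend only on $\alpha$ and $\rho$.
\end{theorem}

\proof A root $\bar z$ always exists. Almost surely every root has nonsingular $Z$, since the singular matrices correspond under \eqref{zZ} to a null set. Apply Proposition \ref{bounds}, Proposition \ref{few} at the two levels $\alpha/100$ and $\eta$, and Proposition \ref{plant}(ii). With probability at least $1-Ke^{-cd}$, every root is regular, satisfies \eqref{trace}, and meets the eigenvalue condition of Proposition \ref{local}.

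Let $\mathfrak B$ consist of the pairs $(L,\bar z)$ for which $\bar z$ has these three properties but \eqref{inj} fails. By Propositions \ref{local} and \ref{plant}(iii), the probability that some root gives a pair in $\mathfrak B$ is at most $Ke^{-cd}$. We may thus assume that \eqref{inj} holds at a point $\bar z$ with $\norm{F(\bar z)}\le1/d$.

Put $r=\sqrt\beta$. If $\norm{z-\bar z}\ge r$, let $z_1$ be the point of the segment $[\bar z,z]$ at distance $r$ from $\bar z$. By \eqref{inj}, firm nonexpansiveness and monotonicity,
\begin{align*}
\beta^2r^2&\le\norm{F(z_1)-F(\bar z)}^2\le\ip{F(z_1)-F(\bar z)}{z_1-\bar z}\\
&\le\ip{F(z)-F(\bar z)}{z_1-\bar z}\le r\norm{F(z)-F(\bar z)} .
\end{align*}
Hence $\norm{F(z)}\ge\beta^2r-1/d\ge c$ outside the ball of radius $r$ around $\bar z$. A zero $z^*$ exists, and it must lie in this ball. Inside the ball, \eqref{inj} gives $\norm{F(z)}\ge\beta\norm{z-z^*}$. This proves \eqref{eb} and uniqueness, and Proposition \ref{bounds} gives \eqref{R}. These conclusions concern $L$ alone, so the auxiliary vector $\zeta$ plays no further role. \qed

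\section{Iteration complexity of SCB-SPADMM}

Write $W=(S,\Xi,y)$ for the variable of \eqref{D}, $\phi(W)$ for its objective, and $r(W)=S+\cB\Xi+\cA^*y-C$. For $\sigma>0$, the augmented Lagrangian is
\[
\cL_\sigma(W;X)=\phi(W)+\ip{X}{r(W)}+\tfrac\sigma2\norm{r(W)}^2 .
\]
Choose self-adjoint operators $\cE_\Xi$ and $\cE_y$ with
\begin{equation}\label{major}
\sigma^{-1}\cI+\cQ\preceq\cE_\Xi\preceq(\sigma^{-1}+\rho)\cI,\qquad\cA\cA^*\preceq\cE_y\preceq\rho^2\cI .
\end{equation}
Put $\cT_\Xi=\cE_\Xi-\sigma^{-1}\cI-\cQ$ and $\cT_y=\cE_y-\cA\cA^*$. The lower bounds in \eqref{major} give exact block minimization. The upper bounds give updates that involve no linear system. For problem \eqref{D}, the method of \cite{LST} reads as follows.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
{\bf Algorithm SCB-SPADMM for \eqref{D}.} Fix $\sigma>0$, $\tau\in(0,2)$ and a starting point $(W^0,X^0)$ with $S^0\succeq0$. For $k=0,1,\dots$:

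{\bf Step 1.} Compute in turn
\begin{align*}
\bar y&=\argmin_y\ \cL_\sigma(S^k,\Xi^k,y;X^k)+\tfrac\sigma2\norm{y-y^k}^2_{\cT_y},\\
\bar\Xi&=\argmin_\Xi\ \cL_\sigma(S^k,\Xi,\bar y;X^k)+\tfrac\sigma2\norm{\Xi-\Xi^k}^2_{\cT_\Xi},\\
S^{k+1}&=\Pi(C-\cB\bar\Xi-\cA^*\bar y-\sigma^{-1}X^k).
\end{align*}
{\bf Step 2.} Compute in turn
\begin{align*}
\Xi^{k+1}&=\argmin_\Xi\ \cL_\sigma(S^{k+1},\Xi,\bar y;X^k)+\tfrac\sigma2\norm{\Xi-\Xi^k}^2_{\cT_\Xi},\\
y^{k+1}&=\argmin_y\ \cL_\sigma(S^{k+1},\Xi^{k+1},y;X^k)+\tfrac\sigma2\norm{y-y^k}^2_{\cT_y}.
\end{align*}
{\bf Step 3.} Set $X^{k+1}=X^k+\tau\sigma\,r(W^{k+1})$.
}}
\medskip

We use one result from \cite{LST}. By its Proposition 3.1, Steps 1 and 2 compute exactly
\begin{equation}\label{scb}
W^{k+1}=\argmin_W\ \cL_\sigma(W;X^k)+\tfrac\sigma2\norm{W-W^k}_\cT^2,
\end{equation}
where the positive semidefinite operator $\cT$ is defined by
\[
\norm{W}_\cT^2=\norm{\cB S}^2_{\cE_\Xi^{-1}}+\norm{\cA(S+\cB\Xi)}^2_{\cE_y^{-1}}+\norm{\Xi}^2_{\cT_\Xi}+\norm{y}^2_{\cT_y}.
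\]
By \eqref{major}, $\norm{\cT}$ is bounded in terms of $\rho$ and $\sigma$. The passage from an error bound to a linear rate follows the pattern of \cite{HSZ}. We give it in full to keep track of the constants.

\begin{theorem}\label{main}
Suppose that Assumption \ref{ass} holds, and fix $\sigma>0$ and $\tau\in(0,2)$. There are constants $c,K>0$, depending only on $\alpha,\rho,\sigma,\tau$, such that the following holds with probability at least $1-Ke^{-cn^2}$. Problems \eqref{P} and \eqref{D} have a unique KKT point $(X^*,W^*)$. For every starting point and every $\varepsilon\in(0,1)$, the iterates of SCB-SPADMM satisfy
\[
\norm{X^k-X^*}+\norm{W^k-W^*}\le\varepsilon\qquad\text{for all }k\ge K\Big(1+\norm{X^0}^2+\norm{W^0}^2+\log\frac1\varepsilon\Big).
\]
\end{theorem}

\proof We work on the event of Theorem \ref{EB}, and allow constants to depend on $\sigma$ and $\tau$. The zero $z^*$ determines $X^*$ and $S^*$ through \eqref{XS}. The other components are determined by $\Xi^*=-\cB X^*$ and $\cA^*(y^*-y_0)=v(z^*)$. Every KKT point arises from a zero of $F$ in this way. So the KKT point is unique, and its norm is at most $K$.

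Fix $k$, and put
\[
r=r(W^{k+1}),\qquad\Delta W=W^{k+1}-W^k,\qquad\widetilde X=X^k+\sigma r,\qquad(e_S,e_\Xi,e_y)=\sigma\cT\Delta W .
\]
The optimality condition for \eqref{scb} is
\begin{equation}\label{opt}
-(\widetilde X+e_S,\ \cB\widetilde X+e_\Xi,\ \cA\widetilde X+e_y)\in\partial\phi(W^{k+1}).
\end{equation}
Monotonicity of $\partial\phi$ gives
\[
\ip{r}{\widetilde X-X^*}+\sigma\ip{W^{k+1}-W^*}{\cT\Delta W}\le0 .
\]
Define $V_k=(\tau\sigma)^{-1}\norm{X^k-X^*}^2+\sigma\norm{W^k-W^*}_\cT^2$ and $q_k=\norm{r}+\norm{\Delta W}_\cT$. Expanding the squares yields
\begin{equation}\label{desc}
V_k-V_{k+1}\ge(2-\tau)\sigma\norm{r}^2+\sigma\norm{\Delta W}_\cT^2\ge cq_k^2 .
\end{equation}

The vectors $e_S,e_\Xi,e_y$ have norms at most $Kq_k$. Put $\widehat X=\widetilde X+e_S$. By \eqref{opt}, the matrices $\widehat X$ and $S^{k+1}$ are positive semidefinite and complementary, and
\[
\Xi^{k+1}=-\cB\widetilde X-e_\Xi,\qquad\cA\widetilde X=b-e_y .
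\]
Let $\hat z$ correspond to $(\widehat X,S^{k+1})$ under \eqref{XS}. Then
\[
\cA u(\hat z)=\cA e_S-e_y,\qquad v(\hat z)=\cA^*(y^{k+1}-y_0)+\cQ e_S-\cB e_\Xi-r .
\]
The singular values of $\cA$ are at least $\rho^{-1}$, so $\norm{F(\hat z)}\le Kq_k$. By \eqref{eb}, either $q_k\ge c$ or $\norm{\hat z-z^*}\le Kq_k$. In the latter case $\widehat X-X^*$ and $S^{k+1}-S^*$ are $O(q_k)$. The same then holds for $\Xi^{k+1}-\Xi^*$, for $X^{k+1}-X^*$, and, by the definition of $r$, for $y^{k+1}-y^*$.

Writing $\epsilon_k=\norm{X^k-X^*}+\norm{W^k-W^*}$, we have in either case
\begin{equation}\label{last}
\min\{\epsilon_{k+1},1\}\le Kq_k .
\end{equation}
Since $V_{k+1}\le K\epsilon_{k+1}^2$, inequalities \eqref{desc} and \eqref{last} give
\[
V_k-V_{k+1}\ge c\min\{V_{k+1},1\}.
\]
Thus $V_k\le1$ after at most $1+KV_0$ iterations, and thereafter $V_{k+1}\le V_k/(1+c)$. Finally, $V_0\le K(1+\norm{X^0}^2+\norm{W^0}^2)$ and $\min\{\epsilon_{k+1},1\}\le K\sqrt{V_k}$. The theorem follows. \qed

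\begin{remark}\label{rem}
(i) The proof uses only \eqref{scb} and the bound on $\norm{\cT}$. It therefore also covers the splitting of the rows of $\cA$ into a bounded number of blocks, as suggested in \cite[Remark 3.1]{LST}.

(ii) For $\cQ=0$, the classical ADMM $z^{k+1}=z^k-F(z^k)$ satisfies $\norm{z^{k+1}-z^*}^2\le\norm{z^k-z^*}^2-\norm{F(z^k)}^2$ by \eqref{firm}. Theorem \ref{EB} then gives the same iteration bound for it.

(iii) To measure the error in the unnormalized Frobenius norm, replace $\varepsilon$ by $\varepsilon/\sqrt n$. This adds $O(\log n)$ iterations.
\end{remark}

\subsection{Gaussian instances in linear time}

Let the matrix of $\cA$ in orthonormal bases have independent $N(0,1/d)$ entries, with $\alpha d\le m\le(1-\alpha)d$. Its singular values lie in $[(1-\sqrt{1-\alpha})/2,\,3]$ with probability at least $1-2e^{-cd}$ \cite{Ver}. Conditionally on this event, its null space is still uniform. Assumption \ref{ass}(a) then holds after enlarging $\rho$.

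Choose the scalar operators in \eqref{major} and start from zero. As in \cite[Section 4.1]{LST}, store $\cB\Xi$ in place of $\Xi$, so that only $\cQ$ is applied and $\cB$ is never formed. An iteration then uses a bounded number of products with $\cA$, $\cA^*$ and $\cQ$, and one eigenvalue decomposition of order $n$. Charge the usual $O(n^3)$ operations for the decomposition. By Theorem \ref{main}, for $\varepsilon\le1/2$ the total cost is
\[
O\big(n^4\log(1/\varepsilon)\big)
\]
arithmetic operations, with probability at least $1-Ke^{-cn^2}$. The map $\cA$ alone has $\Theta(n^4)$ entries.

\subsection{Comparison with linear programming}

Randomness of the constraints does not by itself give a dimension-free rate. Replace $\Sn_+$ by $\Re^d_+$, take $\cQ=0$, and replace $X_0,S_0$ by fixed positive vectors $x_0,s_0$. Let $L$ be uniform as before.

\begin{prop}\label{LP}
For this linear program, with probability at least $1-Ke^{-cd}$, there are starting points $z^0\ne z^*$ arbitrarily close to a zero $z^*$ of $F$ from which the classical ADMM satisfies
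\[
\norm{z^k-z^*}\ge(1-K/d)^k\norm{z^0-z^*}\qquad\forall\,k\ge0 .
\]
\end{prop}

\proof Almost surely, for every index set $I$ with $|I|<m$, the subspace $L$ meets $\Re^I+{\rm span}\{x_0\}$ only at zero. Hence every feasible $x$ has at least $m$ nonzero entries. Similarly, every dual slack has at least $d-m$. A complementary solution therefore has $x^*>0$ on a set $I$ of size $m$ and $s^*>0$ off $I$. Near $z^*$, the iteration is affine with linear part $PP_{\Re^I}+P^\perp(\cI-P_{\Re^I})$.

Realize $L$ as the null space of a standard Gaussian $m\times d$ matrix $G$. For a fixed $m$-element set $I$, the eigenvalues of $G_I^TG_I$ have density proportional to
\[
\prod_i\lambda_i^{-1/2}e^{-\lambda_i/2}\prod_{i<j}|\lambda_i-\lambda_j| .
\]
Shifting all eigenvalues by $t$ shows that $\Pr(\lambda_{\min}\ge t)\le e^{-mt/2}$. Take $t=4d/m$ and a union bound over the at most $2^d$ sets $I$. Also $s_{\min}(G)\ge c\sqrt d$ with probability at least $1-e^{-cd}$. With the stated probability, every such $\Re^I$ thus contains a unit vector $x$ with $\norm{P^\perp x}\le K/\sqrt d$.

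The smallest principal angle $\varphi$ between $\Re^I$ and $L$ therefore satisfies $\sin\varphi\le K/\sqrt d$. It is almost surely positive. On the plane spanned by the corresponding principal vectors, the linear part of the iteration is $\cos\varphi$ times a rotation, as in \cite{BBNPW}. Choose $z^0-z^*$ in this plane and small enough that the iteration is affine on the ball of radius $\norm{z^0-z^*}$ around $z^*$. Then $\norm{z^k-z^*}=(\cos\varphi)^k\norm{z^0-z^*}$. \qed

The difference lies in Proposition \ref{slack}. For the orthant, $J$ has only the eigenvalues $0$ and $1$, and the dimension inequalities hold with no margin. For the semidefinite cone, the entries coupling the range of $X$ with the range of $S$ supply $\Theta(n^2)$ eigenvalues bounded away from both $0$ and $1$.

\section{Conclusions}

On random dense convex quadratic semidefinite programs, SCB-SPADMM reaches arbitrary accuracy with a bounded number of iterations per digit, whatever the order of the matrices. No change to the algorithm and no second phase is needed. The same rate fails for the classical ADMM on random linear programs, so the curvature of the semidefinite cone helps the method in this model.

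These are average-case results. They require rotationally invariant constraints and a ratio $m/d$ bounded away from $0$ and $1$. They do not cover inequality or entrywise constraints, or the structured test problems of \cite{LST}. The constants obtained from the proof are independent of $n$, but they are large and should not be read as practical iteration counts. Proposition \ref{plant} holds for every closed convex objective, and may be useful for other cones. Extending the error bound to sparse random constraints and to doubly nonnegative programs remains open.

\end{document}
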